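\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\G{{\mathcal G}}
\newcommand\A{{\mathcal A}}
\newcommand\CC{{\mathcal C}}
\newcommand\D{{\mathcal D}}
\newcommand\Cz{{C_0(\Omega)}}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\lt{\langle t\rangle}
\newcommand\ls{\langle s\rangle}

\begin{document}

\title[Density of ancient solutions]{Sign-changing stationary solutions and density of ancient solutions for a nonlinear heat equation in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $v_t-\Delta v=|v|^{p-1}v$ with zero boundary values in a ball of $\R^N$, for any $N\ge2$ and any Sobolev subcritical $p>1$. Let $u_K$ be the radial stationary solution with $K$ nodal regions. We show that the unstable set of $u_K$ becomes dense in the whole phase space as $K\to\infty$. In particular, the values of ancient solutions are dense. Moreover, every stationary solution, radial or not, is reached by a heteroclinic orbit from $u_K$ for all large $K$, and the set of initial values of global solutions is connected. The proof rests on the construction of a radial orbit from $u_K$ to $0$ along which all nodal regions collapse almost simultaneously.
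\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{NLH}
\begin{cases}
v_t-\Delta v=|v|^{p-1}v & \text{in }\Omega\times(0,T),\\
v=0 & \text{on }\partial\Omega\times(0,T),\\
v(0)=v_0 & \text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega$ is the unit ball of $\R^N$. Throughout we assume that
\[
N\ge2,\qquad p>1,\qquad (N-2)p<N+2 .
\]
The phase space is the space $\Cz$ of continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$. No symmetry is imposed. We write $S(t)v_0$ for the solution and $T_{v_0}$ for its life span, and we set
\[
\G=\{v_0\in\Cz:\ T_{v_0}=\infty\},\qquad \G_0=\{v_0\in\G:\ S(t)v_0\to0\}.
\]
For each $K\ge1$ the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
has exactly one radial solution $u_K$ with $K$ nodal regions and $u_K(0)>0$. It also has many nonradial solutions, of which there is no classification.

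The nonnegative elements of $\G$ form a convex set, but the geometry of $\G$ itself is much less simple. Cazenave, Dickstein and Weissler proved that $\G$ is not convex \cite{CDW2}. They also proved that it is not star-shaped if $N\ge3$ and $p$ is close to the critical exponent \cite{CDW1}, or if $N=3$ and $p$ is close to $1$ \cite{CDW3}. Dickstein, Pacella and Sciunzi \cite{DPS} obtained the same conclusion for $N=2$ and large $p$. Other domains are treated in \cite{DI,MPS}, and further properties of $\G$ and $\G_0$ are found in \cite{GW}. In \cite{CDW1,CDW3,DPS} star-shapedness fails because $\lambda u_K$, $K\ge2$, leads to blowup when $\lambda\ne1$ is close to $1$.

These works leave two natural questions. What else can happen to a solution that starts near $u_K$? And if $\G$ is not star-shaped, is it at least connected? To state our answers, let $W^u(u_K)$ be the set of the values $v(0)$ of all solutions $v$ that are defined for $t\le0$ and tend to $u_K$ in $\Cz$ as $t\to-\infty$. Our main result says that, for large $K$, arbitrarily small perturbations of $u_K$ can be made to pass close to any prescribed function.

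\begin{thm}\label{main}
Let $\CC\subset\Cz$ be compact and let $\eps>0$. There exists $K_0$ such that for every $K\ge K_0$ there is a continuous map $\Phi:\CC\to\Cz$ with
\[
\Phi(g)\in W^u(u_K)\quad\text{and}\quad\|\Phi(g)-g\|_\infty\le\eps\qquad\text{for all }g\in\CC .
\]
In particular, the initial values whose solution extends to a bounded solution for all negative times are dense in $\Cz$.
\end{thm}

\begin{thm}\label{conn}
\begin{itemize}
\item[i)] Let $u$ be any solution of \eqref{LE}. For every sufficiently large $K$ there is a solution $v$, defined for all $t\in\R$, with $v(t)\to u_K$ as $t\to-\infty$ and $v(t)\to u$ as $t\to+\infty$.
\item[ii)] The sets $\G$ and $\G\setminus\G_0$ are connected.
\end{itemize}
\end{thm}

Theorem~\ref{main} implies that $S(t)$ has dense range for every $t>0$. This is the property that Bardos and Tartar \cite{BT} conjectured for the two-dimensional Navier--Stokes equations. For those equations, density of the data of ancient solutions was proved in a weak norm in \cite{CFKM}, and recently in the energy norm by Barnes, Liew and Titi \cite{BLT}. In our case the sign of the nonlinearity is essential, since all solutions of $v_t-\Delta v=-|v|^{p-1}v$ obey $|v|\le((p-1)t)^{-1/(p-1)}$.

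Connecting orbits are well understood in one space dimension, where the zero number is available, see \cite{FM,FR}. In higher dimensions, topological methods produce particular sign-changing stationary solutions on the boundary of $\G_0$, together with orbits joining them to $0$, see \cite{AB,ABKQ}. They do not apply to a prescribed solution of \eqref{LE}, and to our knowledge the connectedness of $\G$ was not known for any $N\ge2$ and any $p$. Instead of descending from $u$ to $0$, we reach both from the same solution of much higher energy. No symmetry or nondegeneracy of $u$ is required.

Both theorems are derived from the following result on radial solutions. We put
\[
f(u)=|u|^{p-1}u,\quad m=\frac2{p-1},\quad \gamma=\frac{N-1}{2m+1},\quad R_K=u_K(0)^{1/m}.
\]
Subcriticality means that $\gamma<1$. We shall see that $R_K^{1-\gamma}$ is comparable to $K$.

\begin{thm}\label{fast}
For large $K$ there are radial solutions $v_K$, defined for $t\le0$, such that $v_K(t)\to u_K$ as $t\to-\infty$ and
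\begin{equation}\label{fast1}
\|v_K(0)\|_\infty=R_K^{-1},\qquad |v_K(x,t)|\le C\min\{R_K^m,\,K^m|x|^{-\gamma m}\},
\end{equation}
with $C=C(N,p)$. Moreover, given $\sigma>0$, for all sufficiently large $K$ we have
\begin{equation}\label{fast2}
\|f'(v_K(t))-f'(u_K)\|_\infty\le\frac{K^\sigma}{R_K^{-2}+|t|}\qquad\text{for all }t\le0 .
\end{equation}
\end{thm}

The existence of $v_K$ follows from the Borsuk--Ulam theorem and the zero number, by an argument in the spirit of \cite{AB,WW}. In one dimension, Fiedler and Matano \cite{FM} prescribed the critical values of solutions on unstable manifolds, and we prescribe them approximately. The main point is the rate \eqref{fast2}. The natural time scale of $u_K$ ranges from $K^{-2}$ near the boundary to the much shorter $R_K^{-2}$ at the origin. Estimate \eqref{fast2} says that each nodal region collapses within its own time scale, up to a factor $K^\sigma$. We obtain it by turning Nehari's variational characterization of $u_K$ \cite{Ne} (compare \cite[Section~2]{DPS}) into a differential inequality for the dissipated energy, which we then localize.

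Theorem~\ref{main} is obtained as follows. Away from the origin the potential $f'(u_K)$ is of order $K^2$ on average. Hence an exponentially small bump, added to $v_K$ shortly before the collapse, grows to a prescribed mass before it has time to spread. After the collapse only the bumps are left, and a fine grid of them approximates any given function. Finally, \eqref{fast2} and a Carleman type estimate, of the kind used for backward uniqueness \cite{AN}, allow us to correct this construction to an exact solution issuing from $u_K$. The symmetry of $\Omega$ is used in an essential way in Theorem~\ref{fast}, and we do not know whether $\G$ is connected in every bounded domain.

Section~\ref{pre} contains the estimates for $u_K$, the construction of $v_K$ and the bound \eqref{fast1}. In Section~\ref{asy} we prove \eqref{fast2}. Theorems~\ref{main} and \ref{conn} are proved in Section~\ref{proofs}.

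\section{Preliminary results}\label{pre}

The letters $c,C$ denote positive constants that do not depend on $K$, and $x\asymp y$ means $cy\le x\le Cy$. We set $b=2m+2-N>0$ and $\alpha=\min\{1,p-1\}$. In Sections~\ref{pre} and \ref{asy} all functions are radial, and integrals written without a measure are taken with respect to $r^{N-1}dr$. The energy is
\[
E(h)=\int\Big(\frac12h_r^2-\frac1{p+1}|h|^{p+1}\Big).
\]
Besides linear parabolic estimates, we use the following known facts, which hold in any ball.

\begin{itemize}
\item[a)] (\cite{Q,QS}) The energy decreases along nonstationary solutions and is nonnegative along global ones. Global solutions with initial values in a bounded subset of $C_0$ are uniformly bounded. In particular $\G$ is closed. The limit sets of a bounded solution as $t\to\pm\infty$ are nonempty connected sets of stationary solutions, and they are approached in $C^1$.
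\item[b)] (\cite{An,CP}) Let $z\not\equiv0$ be a radial solution of $z_t=\Delta z+a(r,t)z$, with $a$ bounded, in a ball or an annulus. Suppose that on each boundary sphere $z$ vanishes either for all $t$ or for no $t$. Then the number $Z(z(t))$ of sign changes in $r$ is nonincreasing, and is finite after the initial time. It drops strictly across any time at which $z=z_r=0$ at some point of the closed domain.
\end{itemize}

We begin with the ordinary differential equation
\begin{equation}\label{ode}
w''+\frac{N-1}rw'+f(w)=0 .
\end{equation}
The function $H_w=\frac12w'^2+\frac1{p+1}|w|^{p+1}$ is nonincreasing and $r^{2N-2}H_w$ is nondecreasing. So every solution extends to $(0,\infty)$, possibly with a singularity at $0$. Put $\A_w(r)=r^\gamma H_w(r)^{1/(2m+2)}$.

\begin{lem}\label{adiab}
There are $c,C>0$ such that, for every solution $w$ of \eqref{ode}:
\begin{itemize}
\item[i)] $|\A_w(r')-\A_w(r)|\le Cr^{\gamma-1}$ for $0<r<r'$. In particular the limit $\A_w(\infty)$ exists.
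\item[ii)] If $w'(r_0)=0$ for some $r_0\ge0$, then $\A_w(\infty)\ge c|w(r_0)|^{(1-\gamma)/m}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y=r^{1-\gamma}\A_w$ and $G=H_w+\gamma m\,ww'/r$. Then
\[
G'=-\frac{\gamma(2m+2)}rH_w-\frac{\gamma mN}{r^2}ww',\qquad \frac{|ww'|}r\le \frac{CH_w}Y .
\]
Fix a large $Y_0$. Where $Y\ge Y_0$, the function $\tilde\A=r^\gamma G^{1/(2m+2)}$ therefore satisfies $|\tilde\A-\A_w|\le Cr^{\gamma-1}$ and $|\tilde\A'|\le Cr^{\gamma-2}$. This gives i) if $Y\ge Y_0$ on $[r,r']$. Otherwise we use these bounds up to the first, and from the last, point of $[r,r']$ where $Y\le Y_0$. At these two points $\A_w\le Y_0r^{\gamma-1}$, and i) follows again.

To prove ii) we may assume by scaling that $w(r_0)=1$. The function $P=r^NH_w+\frac{N-2}2r^{N-1}ww'$ satisfies $P(r_0)\ge0$ and Pohozaev's identity
\begin{equation}\label{poh}
P'=\frac b{2m+2}\,r^{N-1}|w|^{p+1}.
\end{equation}
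If $\A_w(\infty)=0$, then $Y$ is bounded by i). Hence $P=O(r^{-b})$, contradicting \eqref{poh}. So $\A_w(\infty)>0$. By i), this number is continuous in $r_0\in[0,\infty)$ and is at least $cr_0^\gamma-Cr_0^{\gamma-1}$. Its infimum is therefore positive.
\end{proof}

Let $U$ solve \eqref{ode} with $U(0)=1$, $U'(0)=0$. Its zeros are the numbers $R_1<R_2<\dots$ defined in the introduction, and $u_K(x)=R_K^mU(R_K|x|)$. The local frequency of $U$ is
\[
k(r)=(1+r)^{-\gamma},\qquad\text{which satisfies}\quad k^{2m+1}(1+r)^{N-1}=1 .
\]
Indeed, Lemma~\ref{adiab} gives $H_U\asymp k^{2m+2}$. As $s\to\infty$, the functions $y\mapsto k(s)^{-m}U(s+y/k(s))$ converge in $C^1_{loc}$, along subsequences, to translates of a fixed nonconstant periodic solution of $w''+f(w)=0$. Consequently
\begin{equation}\label{zeros}
R_{j+1}-R_j\asymp k(R_j)^{-1},\qquad R_j^{1-\gamma}\asymp j,
\end{equation}
and
\begin{equation}\label{thick}
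|U|\ge ck^m\ \text{ on a subinterval of $(R_j,R_{j+1})$ of length }c/k(R_j).
\end{equation}
In particular the energy of $U$ in each nodal region is $\asymp1$.

Let $c_j(\zeta)$ be the energy of the radial stationary solution with $j$ nodal regions in the ball $B_\zeta$, and let $c_0(\zeta)=0$. By scaling, $c_j(\zeta)=c_j(R_j)(R_j/\zeta)^b$. So \eqref{poh} gives
\begin{equation}\label{cprime}
c_j'(R_j)=-\tfrac12R_j^{N-1}U'(R_j)^2 .
\end{equation}
Let $R_i/2\le\zeta\le2R_i$. By the above, $c_{j+1}(\zeta)-c_j(\zeta)$ is at least $c$ for $j\ge i$ and at most $C$ for $j<i$. Hence
\begin{equation}\label{cdiff}
c_{i+n-n'}(\zeta)\ge c_i(\zeta)+cn-Cn'\qquad\text{for }n\ge0,\ 0\le n'\le i .
\end{equation}

Fix $\eps_0>0$ such that $\|v_0\|_\infty\le\eps_0$ implies $v_0\in\G_0$. The next proposition provides the connecting orbit. Its proof also gives Nehari's inequality.

\begin{prop}\label{exist}
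Let $\zeta>0$, $j\ge1$ and $0<\eps\le\eps_0\zeta^{-m}$.
\begin{itemize}
\item[i)] There is a bounded radial solution $v$ of the Dirichlet problem in $B_\zeta\times(-\infty,0]$ with the following properties. As $t\to-\infty$, it tends to a radial stationary solution with $j$ nodal regions. Moreover $Z(v(t))=j-1$ for all $t\le0$, $\|v(0)\|_\infty=\eps$, and at $j$ successive radii $v(0)$ takes values of alternating sign and of modulus at least $\eps/2$.
\item[ii)] Let $h_1,\dots,h_j\ge0$ be radial Lipschitz functions vanishing on $\partial B_\zeta$. If the sets $\{r:h_i(r)>0\}$ are disjoint nonempty intervals, then
\begin{equation}\label{nehari}
\sum_{i=1}^j\max_{s\ge0}E(sh_i)\ge c_j(\zeta).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
We work with the flow in $B_\zeta$. Let $X$ be the span of functions $h_i$ as in ii). For $T>0$ set
\[
O_T=\{\xi\in X:\ T_\xi>T,\ \|S(T)\xi\|_\infty<\eps\}.
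\]
This is an open symmetric neighborhood of $0$ in $X$, contained in $\G$. By a), its closure lies in $\G$ and in the bounded set $\{\xi\in X:E(\xi)\ge0\}$. Thus $\|S(T)\xi\|_\infty=\eps$ on $\partial O_T$.

Write $h^\sharp=\operatorname{sign}(h)(|h|-\eps/2)^+$. By the Borsuk--Ulam theorem there is $\xi_T\in\partial O_T$ such that
\[
\int_0^\zeta(S(T)\xi_T)^\sharp\,r^i\,dr=0,\qquad 0\le i\le j-2 .
\]
The nonzero function $(S(T)\xi_T)^\sharp$ then changes sign at least $j-1$ times. On the other hand $Z(\xi_T)\le j-1$.

By a), the solutions $S(T+t)\xi_T$ converge along a sequence $T\to\infty$ to a bounded solution $v$ on $(-\infty,0]$. The function $v(0)$ has the stated properties, and $Z(v(t))=j-1$ by b). Also $0<E(v(0))\le E(v(t))\le\max_XE$. So every limit of $v$ as $t\to-\infty$ is a nonzero radial stationary solution. Its zeros are simple, and so it has exactly $j$ nodal regions. There are only two such solutions and the limit set is connected. Hence $v$ converges to one of them, and $c_j(\zeta)\le\max_XE$, which is \eqref{nehari}.
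\end{proof}

Until the end of Section~\ref{asy}, $K$ is large, $R=R_K$, and $v$ is the solution given by Proposition~\ref{exist} for
\[
\zeta=R,\qquad j=K,\qquad\eps=R^{-m-1}.
\]
We choose its sign so that $v(t)\to U$ in $C^1([0,R])$ as $t\to-\infty$. The solution in Theorem~\ref{fast} is
\begin{equation}\label{vK}
v_K(x,t)=R^mv(R|x|,R^2t).
\end{equation}
The next proposition, together with \eqref{zeros}, gives \eqref{fast1}.

\begin{prop}\label{upper}
There is $M=M(N,p)$ such that $|v|\le Mk^m$ and $|v_r|\le Mk^{m+1}$ in $[0,R]\times(-\infty,0]$.
\end{prop}

\begin{proof}
Let $t_0<0$, and let $w$ be the solution of \eqref{ode} with the same value and derivative as $v(\cdot,t_0)$ at some $r_0\in[0,R]$. We claim that $\A_w(\infty)\le C$. By Lemma~\ref{adiab}, this gives both estimates for $r\ge1$, and it bounds $|v|$ at its maximum points. The bound on $v_r$ for $r\le1$ then follows from parabolic regularity.

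Suppose that $\A_w(\infty)$ is very large. By Lemma~\ref{adiab} i), $H_w>H_U$ on $[1,\infty)$ and $H_w(1)>H_U(0)$. By monotonicity, $H_w>H_U$ everywhere. If $w$ is bounded, it is regular at the origin and we put $r_1=0$. Otherwise we choose $r_1\in(0,r_0)$ with $|w(r_1)|>\sup|v|$. We count sign changes in $[r_1,R]$.

For $0\le s\le1$ the function $w-sU$ has only simple zeros, because $H_w>H_U$. It does not vanish at $r_1$, and its value at $R$ does not depend on $s$. Hence $Z(w-U)=Z(w)$, and so $Z(w-v(t))=Z(w)$ for very negative $t$.

At the critical points of $w$ in $[r_1,R]$ we have $|w|\ge ck(R)^m>\|v(0)\|_\infty$. Each nodal interval of $w$ in $[r_1,R]$ contains a critical point or one of the points $r_1$, $R$, and there $w-v(0)$ has the sign of $w$. Thus $Z(w-v(0))\ge Z(w)$. This contradicts b), since $w-v$ has a multiple zero at $(r_0,t_0)$.
\end{proof}

\section{Asymptotic analysis of the radial connection}\label{asy}

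By b), for $t<0$ the function $v(t)$ has exactly $K-1$ zeros $\zeta_1(t)<\dots<\zeta_{K-1}(t)$ in $[0,R)$. They are positive, simple and of class $C^1$ in $t$. Put $\zeta_0=0$ and $\zeta_K=R$. We call $\Sigma_j=(\zeta_{j-1},\zeta_j)$ the $j$-th \emph{cell} and set $v^j=v\,1_{\Sigma_j}$. The amplitude $a_j=\max|v^j|$ satisfies $\dot a_j\le a_j^p$ a.e., and $a_j\ge R^{-m-1}/3$ near $t=0$. Therefore
\begin{equation}\label{lower}
a_j(t)\ge c\,(R^{p+1}+|t|)^{-m/2}.
\end{equation}

For $1\le i\le K$ define
\[
E_i(t)=\sum_{j\le i}E(v^j(t)),\qquad D_i(t)=\int_{-\infty}^t\Big(\int_0^{\zeta_i(s)}v_t^2\Big)ds,
\]
and
\[
X_i=c_i(\zeta_i)-E_i-D_i .
\]
Then $D_i\le c_K(R)\le CK$ and $X_K\equiv0$. For $i<K$, the term $X_i$ measures the effect of the outer cells on the first $i$ cells. Since $v_t=-v_r\dot\zeta_i$ at $r=\zeta_i$, we have
\begin{equation}\label{Xdot}
\dot X_i=\Big(c_i'(\zeta_i)+\tfrac12\zeta_i^{N-1}v_r(\zeta_i,t)^2\Big)\dot\zeta_i,\qquad X_i(-\infty)=0 .
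\end{equation}

Let $W=W(N,p)$ be a large number, to be fixed in the next proof. We call a cell \emph{long} if $\int_{\Sigma_j}k\,dr\ge W$, and \emph{short} otherwise. On a short cell $k$ varies by a bounded factor, so that
\begin{equation}\label{poinc}
\int\psi_r^2\ge c_W\int k^2\psi^2
\end{equation}
for all $\psi$ in $H^1_0$ of the corresponding ball or annulus. We write
\[
\mu_j=\int(v^j)^2,\quad G_j=\int(v^j_r)^2,\quad I_j=G_j-\int|v^j|^{p+1},\quad y_j=\int_{\Sigma_j}v_t^2 .
\]
Then $\dot D_i=\sum_{j\le i}y_j$. The equation gives $I_j=-\int v^jv_t$, and hence $I_j^2\le\mu_jy_j$.

\begin{lem}\label{static}
Let $\kappa=k(R_i)^2$ and assume that $R_i/2\le\zeta_i(t)\le2R_i$. Among the first $i$ cells, let $n_{\rm long}$ be the number of long ones, and let $n'$ be the number of short ones with $I_j>G_j/2$. Then, with $C=C(N,p)$,
\[
D_i+n_{\rm long}\le C\big(n'+\kappa^{-1}\dot D_i+|X_i|\big).
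\]
\end{lem}

\begin{proof}
Note that $k^2\ge c\kappa$ on $[0,\zeta_i]$. Let $(r',r'')$ be an interval with $\int_{r'}^{r''}k\,dr=W/2$. Then $r''-r'\ge cW/k(r'')$. A tent function $h$ supported in the outer half of this interval therefore satisfies
\[
\max_{s\ge0}E(sh)\le C(r'')^{N-1}(r''-r')^{-2m-1}\le CW^{-2m-1}.
\]
A long cell with $\int_{\Sigma_j}k\,dr=w_j$ contains $n_j=\lfloor2w_j/W\rfloor\ge2$ disjoint intervals of this kind. Let $n=\sum(n_j-1)$, the sum being over the long cells. Then $n\ge n_{\rm long}$, $\sum n_j\le2n$ and $\sum w_j\le2Wn$.

Call a short cell \emph{good} if $I_j\le G_j/2$. Apply \eqref{nehari} in $B_{\zeta_i}$ to the tent functions together with the functions $|v^j|$ of the good cells. There are $i+n-n'$ functions in all. If $W$ is fixed large enough, \eqref{cdiff} yields
\begin{equation}\label{st1}
\sum_{\rm good}\max_{s\ge0}E(sv^j)\ge c_i(\zeta_i)+cn-Cn' .
\end{equation}

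For a good cell put $x=1-I_j/G_j\ge1/2$. Then
\[
\max_{s\ge0}E(sv^j)-E(v^j)=G_j\Big(\frac{p-1}{2(p+1)}x^{-m}-\frac12+\frac x{p+1}\Big)\le CG_j(1-x)^2 .
\]
By \eqref{poinc}, the last term is $CI_j^2/G_j\le C\mu_jy_j/G_j\le C\kappa^{-1}y_j$. The other short cells have $E(v^j)\ge I_j/2\ge0$. For a long cell, Proposition~\ref{upper} gives $\kappa\mu_j\le C\int_{\Sigma_j}k^{2m+2}\le Cw_j$. So, for any $\eps>0$,
\[
E(v^j)\ge I_j/2\ge-\tfrac12\sqrt{\mu_jy_j}\ge-\eps w_j-C_\eps\kappa^{-1}y_j .
\]
We add these bounds, use \eqref{st1} and take $\eps$ small. The result is
\[
E_i\ge c_i(\zeta_i)+cn-Cn'-C\kappa^{-1}\dot D_i .
\]
Since $c_i(\zeta_i)-E_i=D_i+X_i$, the lemma follows.
\end{proof}

The term $n'$ is not controlled by the dissipation, because a cell of tiny amplitude dissipates almost nothing. However, such a cell decays quickly if it is short, and by \eqref{lower} it cannot do so for long. To exploit this we attach to each cell a clock $\tau_j$, which roughly measures for how long the cell has been decaying. From now on $\delta\in(0,1/12)$ is fixed, and constants may depend on it.

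\begin{lem}\label{clock}
Let $1\le i\le K$ and $\kappa=k(R_i)^2$. There is a locally Lipschitz function $Q_i$ on $(-\infty,0)$ such that, at the times when $R_i/2\le\zeta_i(t)\le2R_i$, we have $D_i\le Q_i\le CK(R^3+|t|)^\delta$ and
\begin{equation}\label{Qineq}
\dot Q_i\ge c\kappa(R^3+|t|)^{-\delta}Q_i-C\kappa|X_i|\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
We shall choose, in this order, $q$ large, $\eps$ small, $\Lambda$ large and $\rho$ small. None of them depends on $K$ or $i$.

\medskip
\noindent{\bf Step 1}: \emph{the weight.} For $r,\tau\ge0$ let
\[
\varrho=\Lambda^{1/(1-\gamma)}+\Lambda\tau+r^2,\quad\omega=\varrho^{-\gamma},\quad\vartheta=\frac\omega{1+\tau\omega},\quad\Theta=\omega(1+\tau\omega)^q .
\]
We have $\vartheta\le\omega\le2k^2$ and $\Lambda/\varrho\le\min\{\omega,1/\tau\}\le2\vartheta$. If $q(1-\gamma)\ge3$, differentiation gives
\begin{equation}\label{w1}
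\vartheta\le\partial_\tau\log\Theta\le q\vartheta,\qquad|\partial_r\log\Theta|^2\le8(1+q)^2\Lambda^{-1}\vartheta .
\end{equation}
Put $\Xi=1+\tau k^2$. Since $k^2/\omega\le C_\Lambda\Xi^\gamma$, we have, with constants depending on $q$ and $\Lambda$,
\begin{equation}\label{w2}
k^2\le C\,\Xi\,\vartheta,\qquad\Theta\ge ck^2\,\Xi^{q'},\quad\text{where }q'=q(1-\gamma)-1 .
\end{equation}

Suppose that $|v^j(r)|=ak(r)^m$. By Proposition~\ref{upper}, $a\le M$, and $|v^j|\ge\frac a2k(r)^m$ on $[r,r+a/(2Mk(r))]$. On this interval $\Theta$ varies by a bounded factor, and the interval has measure at least $ca^N(1+r)^{N-1}/k(r)$. Hence \eqref{w2} gives, for all $r$ and $\tau$,
\begin{equation}\label{w3}
\big(|v^j(r)|/k(r)^m\big)^{N+2}\,\Xi(r,\tau)^{q'}\le C\int\Theta(\cdot,\tau)(v^j)^2 .
\end{equation}

\medskip
\noindent{\bf Step 2}: \emph{the clocks.} For $j\le i$ define
\[
\tau_j(t)=\inf\Big\{\tau\ge0:\ \int\Theta(\cdot,\tau)\,v^j(t)^2\ge\rho\Big\}.
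\]
The integral is $C^1$ in $(t,\tau)$, has a positive $\tau$-derivative and tends to infinity with $\tau$. So $\tau_j$ is finite and locally Lipschitz. Where $\tau_j>0$, the right-hand side of \eqref{w3} equals $C\rho$ for $\tau=\tau_j$. Evaluate \eqref{w3} at a maximum point of $|v^j|$ and use \eqref{lower}. If $q=q(N,p,\delta)$ is large, we get
\begin{equation}\label{tau1}
\kappa\tau_j\le C(R^3+|t|)^\delta .
\end{equation}
We also require $q'\ge(N+2)/(p-1)$. Then \eqref{w2} and \eqref{w3} give $|v^j|^{p-1}\le C\rho^{(p-1)/(N+2)}\vartheta(\cdot,\tau_j)$ when $\tau_j>0$.

Differentiating the identity $\int\Theta(\cdot,\tau_j)(v^j)^2=\rho$ and integrating by parts, we find
\[
\dot\tau_j\int\Theta_\tau(v^j)^2=2\int\big(\sqrt\Theta\,v^j\big)_r^2-\int\Big(\tfrac12|\partial_r\log\Theta|^2+2|v^j|^{p-1}\Big)\Theta(v^j)^2 .
\]
Given $\eps$, by \eqref{w1} we can choose $\Lambda$ and then $\rho$ so that the last integral is at most $\eps\int\Theta_\tau(v^j)^2$. For a short cell, \eqref{poinc} and \eqref{w1} bound the first term on the right from below by $c_*\int\Theta_\tau(v^j)^2$, where $c_*=c_W/q$. Let $n_*$ be the number of short cells with $j\le i$ and $\tau_j>0$. Since $\dot\tau_j=0$ a.e.\ on $\{\tau_j=0\}$, we obtain
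\begin{equation}\label{tau2}
\sum_{j\le i}\dot\tau_j\ge(c_*-\eps)n_*-\eps n_{\rm long}.
\end{equation}

\medskip
\noindent{\bf Step 3}: \emph{conclusion.} A short cell with $I_j>G_j/2$ and $\tau_j=0$ satisfies
\[
y_j\ge\frac{G_j^2}{4\mu_j}\ge c\kappa G_j\ge c\kappa\int k^2(v^j)^2\ge c\kappa\rho .
\]
So $n'\le n_*+C\kappa^{-1}\dot D_i$, and Lemma~\ref{static} becomes
\begin{equation}\label{tau3}
D_i+n_{\rm long}\le C_0(n_*+|X_i|)+C\kappa^{-1}\dot D_i ,
\end{equation}
where $C_0$ depends only on $N$ and $p$. We take $\eps(1+C_0)\le\min\{1,c_*/2\}$. Then \eqref{tau2} and \eqref{tau3} give $\sum\dot\tau_j\ge\frac{c_*}2n_*-|X_i|-C_1\kappa^{-1}\dot D_i$ for some $C_1$. Set
\[
Q_i=(C_1+1)D_i+\kappa\sum_{j\le i}\tau_j .
\]
Then $\kappa^{-1}\dot Q_i\ge\frac{c_*}2n_*+\kappa^{-1}\dot D_i-|X_i|$. On the other hand, by \eqref{tau1} and \eqref{tau3},
\[
(R^3+|t|)^{-\delta}Q_i\le C(D_i+n_*+n_{\rm long})\le C\big(n_*+\kappa^{-1}\dot D_i+|X_i|\big).
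\]
These inequalities prove the lemma.
\end{proof}

For $i=K$, inequality \eqref{Qineq} gives convergence to $U$ at the slowest rate $k(R)^2$. To obtain the local rates we move towards the origin one dyadic scale at a time. Let
\[
\ell=\lceil R^{3\delta}\rceil,\qquad L=\ell^4,\qquad T_J=Lk(R_J)^{-2}\quad(J\le K),
\]
so that $1\le T_J\le R^3$. Define
\[
\D(r,t)=\int_{-\infty}^t\Big(\int_0^rv_t^2\Big)ds,\qquad\eta_J=\sup_{t\le-T_J}t^2\|v_t(t)\|_{C^1([0,R_J])}.
\]
The function $v_t$ solves $z_t=\Delta z+f'(v)z$, and $f'(v)$ is bounded independently of $K$. Local parabolic estimates give
\begin{equation}\label{reg}
\|v_t(t)\|_{C^1([0,r])}\le C\,\D(\min\{r+1,R\},t)^{1/2}.
\end{equation}

Let $t\le-T_K$, so that $x=k(R)^2|t|\ge\ell^4$. Then $x(R^3+|t|)^{-\delta}\ge cx^{1-\delta}/\ell\ge c\sqrt x$. Since $X_K=0$, \eqref{Qineq} and \eqref{reg} yield
\begin{equation}\label{base}
\|v_t(t)\|_{C^1([0,R])}+\|v(t)-U\|_\infty\le R^Ce^{-ck(R)\sqrt{|t|}}\qquad(t\le-T_K).
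\end{equation}
In particular $\eta_K\le e^{-\ell}$ for large $K$.

\begin{lem}\label{step}
Let $K$ be large, $L^{10}\le J\le K$ and $\eta_J\le e^{-\sqrt\ell}$. Then
\[
\eta_{\lceil J/2\rceil}\le R^C(\eta_J+e^{-c\ell}).
\]
\end{lem}

\begin{proof}
Put $\kappa=k(R_J)^2$, so that $k^2\asymp\kappa$ on $[R_{\lfloor J/4\rfloor},R_J]$. For $t\le-T_J$ we have $\|v(t)-U\|_{C^1([0,R_J])}\le\eta_J$. Hence $|\zeta_j(t)-R_j|\le R^C\eta_J$ for such $t$ and for $j<J$.

\medskip
\noindent{\bf Step 1}: \emph{for $0.6J\le i\le0.8J$ and all $t<0$ we have}
\begin{equation}\label{displ}
\sqrt\kappa\,|\zeta_i(t)-R_i|\le CL .
\end{equation}
Let $j\in\{i,i+1\}$ and $-T_J\le t<0$. Where it is positive, $z=|v^j|$ solves
\begin{equation}\label{trunc}
z_t-\Delta z=z\min\{z,Mk^m\}^{p-1}.
\end{equation}
At time $-T_J$ it is supported in $(R_{j-2},R_{j+1})$. Let $A(t)=C_2\kappa^{m/2}e^{C_3\kappa(t+T_J)}$ with $C_2,C_3$ large, and consider
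\[
A(t)\,e^{-\sqrt\kappa(r-R_{j+1})}\ \ (r\ge R_{j+1}),\qquad A(t)\,\frac{\cosh(\sqrt\kappa\,r)}{\cosh(\sqrt\kappa\,R_{j-2})}\ \ (r\le R_{j-2}).
\]
Both are supersolutions of \eqref{trunc}. Indeed $(Mk^m)^{p-1}\le C\kappa$ for $r\ge R_{\lfloor J/4\rfloor}$, while for smaller $r$ the second function is at most $C\kappa^{m/2}e^{C_3L-cJ}\le\kappa^{m/2}$. By comparison they bound $|v^j|$ in the respective regions. Since $a_j\ge R^{-C}$ by \eqref{lower}, the maximum points of $|v^j(t)|$ lie within $CL/\sqrt\kappa$ of $R_j$. As $\zeta_i$ lies between those of $|v^i|$ and $|v^{i+1}|$, we get \eqref{displ}.

\medskip
\noindent{\bf Step 2}: \emph{for $i$ and $t$ as in Step 1, let $\lambda=\D(R_{i+L^2},t)-\D(R_{i-L^2},t)$. Then}
\begin{equation}\label{Xbound}
\sup_{s\le t}|X_i(s)|\le CL^4\lambda+R^C\eta_J^2 .
\end{equation}
Let $\mathcal I=\{r:\sqrt\kappa\,|r-R_i|\le1\}$. Suppose that $k^{-m}|v-U|+k^{-m-1}|v_r-U'|\le\eps$ on $\mathcal I$ up to some time, with $\eps$ small. Up to that time we then have $\sqrt\kappa\,|\zeta_i-R_i|\le C\eps$ and $|v_r(\zeta_i)|\ge c\kappa^{(m+1)/2}$. By \eqref{cprime}, the bracket in \eqref{Xdot} is $O(\eps\sqrt\kappa)$. Thus
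\begin{equation}\label{quad}
|\dot X_i|\le C\eps\,\kappa^{-m/2}|v_t(\zeta_i)| .
\end{equation}
Taking $\eps=R^C\eta_J$, we obtain $|X_i(s)|\le R^C\eta_J^2$ for $s\le-T_J$. It remains to consider $-T_J\le s\le t$.

Suppose first that $\lambda\le L^{-3}$. In the variables $\sqrt\kappa(r-R_i)$ and $\kappa s$, the function $\kappa^{-(m+2)/2}v_t$ solves, near $\mathcal I$, a one-dimensional parabolic equation with bounded coefficients. Its squared $L^2$ norm there, up to time $t$, is at most $C\lambda$, because $r^{N-1}\asymp\kappa^{-m-1/2}$. Hence
\[
k^{-m}|v_t|+k^{-m-1}|v_{tr}|\le C\kappa\sqrt\lambda\qquad\text{on }\mathcal I\times(-\infty,t].
\]
So \eqref{quad} holds with $\eps=CL\sqrt\lambda+R^C\eta_J$. The variation of $X_i$ on $[-T_J,t]$ is then at most $C\eps L\sqrt\lambda\le CL^2\lambda+R^C\eta_J^2$.

Suppose now that $\lambda>L^{-3}$. We write \eqref{Xdot} as
\[
\dot X_i=\frac d{dt}c_i(\zeta_i)-\tfrac12\zeta_i^{N-1}(v_rv_t)(\zeta_i).
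\]
By Proposition~\ref{upper} and rescaled Schauder estimates, $|v_t(\zeta_i)|\le C\kappa^{(m+2)/2}$, so the last term is $O(\kappa)$. Moreover $|c_i'|\le C\sqrt\kappa$ on $[R_i/2,2R_i]$. Using \eqref{displ} we get $|X_i(s)|\le CL\le CL^4\lambda$. This proves \eqref{Xbound}.

\medskip
\noindent{\bf Step 3}: \emph{iteration.} Let $0.6J\le j\le0.8J-L^9$ and $-T_J+\ell^2/\kappa\le t<0$. By the pigeonhole principle there is an index $i$ with $[i-L^2,i+L^2]\subset[j,j+L^9]$ for which $\lambda\le CL^{-7}\D(R_{j+L^9},t)$. By \eqref{displ} and \eqref{zeros}, at all times $\zeta_i\ge R_j$ and $R_i/2\le\zeta_i\le2R_i$. We integrate \eqref{Qineq} over $[t-\ell^2/\kappa,t]$ and use \eqref{Xbound}:
\begin{align*}
\D(R_j,t-\ell^2/\kappa)&\le Q_i(t-\ell^2/\kappa)\le R^Ce^{-c\ell}+C\ell\sup_{s\le t}|X_i(s)|\\
&\le\tfrac12\D(R_{j+L^9},t)+R^C(\eta_J^2+e^{-c\ell}).
\end{align*}
By continuity the resulting inequality also holds for $t=0$. We apply it $\ell$ times, starting from $j=\lceil0.6J\rceil$. This is allowed because $\ell L^9\le J/10$ and $\ell^3\le L$. Since $\D\le CK$, we obtain
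\[
\D(R_{\lceil0.6J\rceil},-\ell^3/\kappa)\le R^C(\eta_J^2+e^{-c\ell}).
\]
Finally $T_{\lceil J/2\rceil}\ge cL/\kappa\ge\ell^3/\kappa$. The lemma follows from \eqref{reg} for $-T_J\le t\le-T_{\lceil J/2\rceil}$, and from the definition of $\eta_J$ for earlier times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fast}]
Only \eqref{fast2} remains to be shown. Consider the indices obtained from $K$ by iterating $J\mapsto\lceil J/2\rceil$, up to the first one that is smaller than $L^{10}$. There are $O(\log R)$ of them. By $\eta_K\le e^{-\ell}$, Lemma~\ref{step} and induction, each of them satisfies
\[
\eta_J\le e^{C\log^2R-c\ell}\le e^{-\sqrt\ell}.
\]
Given $r\in[0,R]$, let $J$ be the smallest of these indices with $R_J\ge r$. By \eqref{zeros}, $k(r)^2\le CL^\beta k(R_J)^2$, where $\beta=20\gamma/(1-\gamma)$. We claim that
\begin{equation}\label{final}
|f'(v(r,t))-f'(U(r))|\le\frac{CL^{\beta+1}}{1+|t|}\qquad(t\le0).
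\end{equation}
For $|t|\le T_J$ this holds because the left-hand side is at most $Ck(r)^2$. For $T_J\le|t|\le T_K$ it follows from $|v-U|\le\eta_J$ and the H\"older continuity of $f'$. For $|t|\ge T_K$ it follows in the same way from \eqref{base}.

Now choose $\delta$ with $12\delta(\beta+1)<\sigma(1-\gamma)$. Then $CL^{\beta+1}\le K^\sigma$ for large $K$, and the scaling \eqref{vK} turns \eqref{final} into \eqref{fast2}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{conn}}\label{proofs}

We return to the unit ball, to functions without symmetry and to Lebesgue measure. Fix $\sigma>0$ so small that
\begin{equation}\label{sigma}
12N\sigma<\alpha m,\qquad 6Np\,\sigma<1 .
\end{equation}
We write $R=R_K$, $\lt=R^{-2}+|t|$, $V_\infty=f'(u_K)$ and $V=f'(v_K)$. Recall that $cK\le R\le K^C$.

The next lemma corrects approximate solutions. It needs no information on the spectrum of $\Delta+V_\infty$.

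\begin{lem}\label{shadow}
Let $K$ be large. Let $\bar v\in C((-\infty,0];\Cz)$ satisfy $\bar v=v_K$ for $t\le-1$, $|\bar v|\le CR^m$, and
\[
\|f'(\bar v(t))-V_\infty\|_\infty\le\frac{2K^\sigma}{\lt},\qquad\|F\|_\infty\le e^{-K^{4\sigma}},
\]
where $F=\bar v_t-\Delta\bar v-f(\bar v)$. Then there is a solution $v$ on $(-\infty,0]$ such that $v(t)\to u_K$ as $t\to-\infty$ and $|v-\bar v|\le e^{-K^\sigma}$. Moreover, $v(0)\in L^2(\Omega)$ depends continuously on $(\bar v,F)$ with respect to uniform convergence.
\end{lem}

\begin{proof}
Let $n=K^{3\sigma}$ and $\|z\|_*^2=\int_{-\infty}^0\lt^{2n-1}\|z(t)\|_2^2\,dt$. We first construct a linear operator $h\mapsto z=\mathcal Rh$ which solves $z_t=(\Delta+V_\infty)z+h$ with Dirichlet conditions and satisfies
\begin{equation}\label{carl}
\sqrt n\,\|z\|_*+\sup_{t\le0}\lt^n\|z(t)\|_2\le C\|\lt h\|_* .
\end{equation}
Expanding in eigenfunctions of $\Delta+V_\infty$, it suffices to treat the scalar equation $\dot z=\lambda z+h$ with a constant independent of $\lambda\in\R$. Let $t_\lambda\in[-\infty,0]$ be the infimum of $\{t\le0:\lambda\lt\le n\}$, with $t_\lambda=0$ if this set is empty. Put
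\[
z(t)=\int_{t_\lambda}^te^{\lambda(t-s)}h(s)\,ds .
\]
For $s$ between $t_\lambda$ and $t$ and $\xi=\lt/\ls$, we have $\lambda(t-s)=\lambda\ls(1-\xi)\le n(1-\xi)$. Hence
\[
\lt^n|z(t)|\le\int_{-\infty}^0\big(\xi e^{1-\xi}\big)^n\,\ls^{n+1}|h(s)|\,\frac{ds}{\ls}.
\]
This is a convolution on the multiplicative group $(0,\infty)$. Its kernel is at most $1$, and its integral with respect to $d\xi/\xi$ is $e^nn^{-n}\Gamma(n)\le Cn^{-1/2}$. So \eqref{carl} follows from the inequalities of Young and Cauchy--Schwarz.

Let $\hat z$ be the truncation of $z$ at the levels $\pm e^{-K^\sigma}(1+|t|)^{-n}$, and let
\[
\mathcal N(z)=f(\bar v+\hat z)-f(\bar v)-V_\infty\hat z .
\]
Since $f'$ is locally $\alpha$-H\"older continuous, for large $K$ we have the pointwise bound $|\mathcal N(z)-\mathcal N(z')|\le3K^\sigma\lt^{-1}|z-z'|$. By \eqref{carl}, the map $z\mapsto\mathcal R(\mathcal N(z)-F)$ is a contraction for $\|\cdot\|_*$, with constant $CK^{-\sigma/2}$. Let $z$ be its fixed point. Since $F=0$ for $t<-1$ and $\lt\ge R^{-2}(1+|t|)$, \eqref{carl} gives
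\[
\|z(t)\|_2\le C(2R^2)^n\|F\|_\infty(1+|t|)^{-n}\le e^{-K^{4\sigma}/2}(1+|t|)^{-n}.
\]
Moreover $z_t-\Delta z=az-F$ with $|a|\le R^3$. Hence
\[
\|z(t)\|_\infty\le R^C\|z(t-R^{-3})\|_2+C\sup_{s\le t}\|F(s)\|_\infty\le e^{-K^\sigma}(1+|t|)^{-n}.
\]
Thus $\hat z=z$, and $v=\bar v+z$ is the required solution. The continuous dependence follows from the contraction principle and \eqref{carl}, because $\bar v$ and $F$ vary only for $-1\le t\le0$.
\end{proof}

\begin{prop}\label{away}
Theorem~\ref{main} holds if all $g\in\CC$ are supported in a fixed compact set $\Omega'\subset\Omega\setminus\{0\}$.
\end{prop}

\begin{proof}
All estimates below are uniform in $g\in\CC$. Fix a closed ball $B'$ centered at $0$ and disjoint from $\Omega'$. Fix a smooth function $0\le\chi\le1$ that vanishes near $0$ and equals $1$ outside $B'$. By \eqref{fast1}, $|v_K|\le CK^m$ on the support of $\chi$, and so $0\le\chi V\le CK^2$. Put
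\[
T=K^{-2+5\sigma},\qquad d=K^{-1+6\sigma},
\]
and let $x_\nu$ run through $d\,\mathbb Z^N\cap\Omega'$.

\medskip
\noindent{\bf Step 1}: \emph{linear bumps.} Let $0\le\xi_\nu\le1$ be smooth, supported in $B(x_\nu,d)$, equal to $1$ on $B(x_\nu,d/2)$, with $|\nabla\xi_\nu|\le C/d$. Let $\psi_\nu\ge0$ solve the Dirichlet problem
\[
\partial_t\psi_\nu=\Delta\psi_\nu+\chi V\psi_\nu\quad(-T<t\le0),\qquad\psi_\nu(-T)=\beta_\nu\xi_\nu ,
\]
where $\beta_\nu>0$ is chosen so that $\int_\Omega\psi_\nu(0)=1$.

By \eqref{zeros}, \eqref{thick} and $Kd\to\infty$, we have $\int(\chi V_\infty\xi_\nu^2-|\nabla\xi_\nu|^2)\ge cK^2\int\xi_\nu^2$. The spectral theorem and Jensen's inequality then give
\[
\int\xi_\nu\,e^{T(\Delta+\chi V_\infty)}\xi_\nu\ge cd^Ne^{cK^{5\sigma}}.
\]
By \eqref{fast2}, $\int_{-T}^0\|V-V_\infty\|_\infty\,dt\le CK^\sigma\log K$. So by comparison $1\ge c\beta_\nu d^Ne^{cK^{5\sigma}-CK^\sigma\log K}$, and therefore
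\begin{equation}\label{b1}
\psi_\nu\le C\beta_\nu\le e^{-cK^{5\sigma}}\qquad\text{for }-T\le t\le-T+K^{-2}.
\end{equation}
For every unit vector $\mathbf e$, the function $\exp\big(CK^2(t+T)+Kd-K\mathbf e\cdot(x-x_\nu)\big)$ is a supersolution. Since $K^2T=o(Kd)$, it follows that
\begin{equation}\label{b2}
\psi_\nu(x,t)\le e^{-K|x-x_\nu|/2}\qquad\text{if }|x-x_\nu|\ge4d .
\end{equation}

As $\chi V\ge0$, we have $\psi_\nu(0)\ge e^{|t|\Delta}\psi_\nu(t)$, where $e^{s\Delta}$ is the Dirichlet heat semigroup. Also $e^{|t|\Delta}1\ge1/2$ on $B(x_\nu,4d)$. Together with \eqref{b2}, this gives $\|\psi_\nu(t)\|_1\le3$ on $[-T,0]$. Smoothing over a time $K^{-2}$, and \eqref{b1}, then give $\psi_\nu\le CK^N$. Using \eqref{b2} once more, we get
\begin{equation}\label{b3}
\Psi:=\sum_\nu d^N\psi_\nu\le CK^{6N\sigma}.
\end{equation}

\medskip
\noindent{\bf Step 2}: \emph{an exact solution.} Let $\Psi_g=\sum_\nu g(x_\nu)d^N\psi_\nu$, and let $\phi$ solve the Dirichlet problem
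\[
\phi_t=\Delta\phi+\chi\big(f(v_K+\phi)-f(v_K)\big),\qquad\phi(-T)=\Psi_g(-T).
\]
As long as $|\phi|\le K^{m/2}$, this equation has the form $\phi_t=\Delta\phi+(\chi V+a)\phi$ with $|a|\le CK^{2-\alpha m/2}$. By \eqref{sigma}, $T\|a\|_\infty\le\eps_K$, where $\eps_K\to0$. Adding $a$ to the potential changes each positive solution $\psi_\nu$ by a factor between $e^{-\eps_K}$ and $e^{\eps_K}$. By superposition,
\begin{equation}\label{b4}
|\phi-\Psi_g|\le C\eps_K\Psi,\qquad|\phi|\le C\Psi\le CK^{6N\sigma}.
\end{equation}
The last quantity is $o(K^{m/2})$. So $\phi$ exists, and \eqref{b4} holds, on all of $[-T,0]$.

Let $0\le\chi_1(t)\le1$ be smooth, with $\chi_1=0$ for $t\le-T$, $\chi_1=1$ for $t\ge-T+K^{-2}$, and $|\chi_1'|\le CK^2$. Put $\bar v=v_K+\chi_1\phi$. Its error $F$ vanishes for $t<-T$, and also when $x\notin B'$ and $t\ge-T+K^{-2}$. Elsewhere $|F|\le K^C|\phi|\le e^{-K^{4\sigma}}$, by \eqref{b1}, \eqref{b2} and \eqref{b4}.

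For $-T\le t\le0$ we have $\lt\le2T$. At these times $|f'(\bar v)-V|$ is at most $C\eps_K/T$ outside $B'$, and it is exponentially small in $B'$. In view of \eqref{fast2}, Lemma~\ref{shadow} applies. It gives a solution $v$ issuing from $u_K$, and by \eqref{fast1}
\begin{equation}\label{b5}
\|v(0)-\phi(0)\|_\infty\le R^{-1}+e^{-K^\sigma}.
\end{equation}

\medskip
\noindent{\bf Step 3}: \emph{smoothing.} Let $\tau=1/K$. We have $\|v(0)\|_\infty\le CK^{6N\sigma}$, and $\tau K^{6Np\sigma}\to0$ by \eqref{sigma}. So $v$ exists up to time $\tau$, and $\|v(\tau)-e^{\tau\Delta}v(0)\|_\infty\to0$. Define $\Phi(g)=v(\tau)\in W^u(u_K)$. For fixed $K$ the map $g\mapsto v(0)$ is continuous into $L^2$ and bounded in $L^\infty$. Hence $\Phi$ is continuous into $\Cz$.

Let $\Gamma_\tau$ be the Gaussian heat kernel of $\R^N$, and let $1_\nu$ be the indicator function of the cube of side $d$ centered at $x_\nu$. For $y$ near $\Omega'$, the Dirichlet heat kernel differs from $\Gamma_\tau(x-y)$ by $O(e^{-cK})$. Moreover $d/\sqrt\tau\to0$, and
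\[
|\Gamma_\tau(x-y)-\Gamma_\tau(x-y')|\le C\frac d{\sqrt\tau}\,\Gamma_{2\tau}(x-y')\qquad\text{if }|y-y'|\le Cd .
\]
Since $\psi_\nu(0)$ has mass $1$ and satisfies \eqref{b2}, we deduce that
\[
\big|d^Ne^{\tau\Delta}\psi_\nu(0)-\Gamma_\tau*1_\nu\big|\le C\frac d{\sqrt\tau}\,\Gamma_{2\tau}*1_\nu+K^Ce^{-Kd}\qquad\text{in }\Omega .
\]
The functions $\sum_\nu g(x_\nu)1_\nu$ tend to $g$ in $L^\infty$. Summing over $\nu$, we find that $e^{\tau\Delta}\Psi(0)\le C$ and that $e^{\tau\Delta}\Psi_g(0)\to g$ uniformly. By \eqref{b4} and \eqref{b5}, $\|\Phi(g)-g\|_\infty\to0$ as $K\to\infty$, uniformly on $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal U$ be the ball of $\Cz$ with center $0$ and radius $1+\max_{g\in\CC}\|g\|_\infty$. Choose $t_1>0$ so small that the solutions starting in $\mathcal U$ are uniformly bounded on $[0,t_1]$, and that $\|S(t_1)g-g\|_\infty\le\eps/2$ on $\CC$. Then
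\[
\|S(t_1)g-S(t_1)g'\|_\infty\le C\|g-g'\|_2\qquad\text{for }g,g'\in\mathcal U .
\]
Take $\chi_0\in C_c(\Omega\setminus\{0\})$ with $0\le\chi_0\le1$ and $C\|\chi_0g-g\|_2\le\eps/4$ on $\CC$. Let $\Phi_0$ be the map given by Proposition~\ref{away} for the compact set $\chi_0\CC$ and a sufficiently small error. Then $\Phi(g)=S(t_1)\Phi_0(\chi_0g)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conn}]
i) The operator $A=\Delta+f'(u)$ generates a compact analytic semigroup on $\Cz$. Choose $\mu>0$ such that $-\mu$ is not an eigenvalue of $A$. Let $P_1$ be the spectral projection for the finitely many eigenvalues above $-\mu$, and let $P_2=I-P_1$. The map $\mathcal F(w)=f(u+w)-f(u)-f'(u)w$ has arbitrarily small Lipschitz constant near $0$. So for small $y\in P_2\Cz$ the Lyapunov--Perron equation
\[
w(t)=e^{tA}y+\int_0^te^{(t-s)A}P_2\mathcal F(w)\,ds-\int_t^\infty e^{(t-s)A}P_1\mathcal F(w)\,ds
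\]
is solved by contraction in the norm $\sup_{t\ge0}e^{\mu t}\|w(t)\|_\infty$. The map $h(y)=P_1w(0)$ is continuous, $h(0)=0$, and the solution of \eqref{NLH} with initial value $u+y+h(y)$ converges to $u$.

Let $B$ be the closed unit ball of the finite-dimensional space $P_1\Cz$. We apply Theorem~\ref{main} to $\CC=u+B$ and write $\Phi(u+a)=u+a+\xi(a)$, with $\|\xi(a)\|_\infty\le\eps$. If $\eps$ is small, the continuous map
\[
a\mapsto h(P_2\xi(a))-P_1\xi(a)
\]
sends $B$ into itself. By Brouwer's theorem it has a fixed point $a$. With $y=P_2\xi(a)$ we get $\Phi(u+a)=u+y+h(y)$. This point lies in $W^u(u_K)$, and its forward orbit converges to $u$.

ii) Let $v_0\in\G$. By fact a) of Section~\ref{pre}, the closure of the orbit of $v_0$ is a connected subset of $\G$ which contains a solution $u$ of \eqref{LE}. By i), for large $K$ there are orbits from $u_K$ to $u$ and from $u_K$ to $u_1$. Their closures are connected subsets of $\G$. So $v_0$ belongs to the component of $u_1$, and $\G$ is connected.

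The set $\G_0$ is open, so that $\G\setminus\G_0$ is closed and invariant. If $v_0\in\G\setminus\G_0$, then $u\ne0$, and all three orbit closures above lie in $\G\setminus\G_0$. Hence this set is connected as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} N. Ackermann, T. Bartsch, \emph{Superstable manifolds of semilinear parabolic problems}, J. Dynam. Differential Equations 17 (2005), 115--173.

\bibitem{ABKQ} N. Ackermann, T. Bartsch, P. Kaplick\'y, P. Quittner, \emph{A priori bounds, nodal equilibria and connecting orbits in indefinite superlinear parabolic problems}, Trans. Amer. Math. Soc. 360 (2008), 3493--3539.

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{An} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

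\bibitem{BT} C. Bardos, L. Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973), 10--25.

\bibitem{BLT} D. Barnes, S. Liew, E. Titi, \emph{The Bardos--Tartar conjecture for the Navier--Stokes equations}, arXiv:2610.21530.

\bibitem{CDW1} T. Cazenave, F. Dickstein, F. B. Weissler, \emph{Sign-changing stationary solutions and blowup for the nonlinear heat equation in a ball}, Math. Ann. 344 (2009), 431--449.

\bibitem{CDW2} T. Cazenave, F. Dickstein, F. B. Weissler, \emph{On the structure of global solutions of the nonlinear heat equation in a ball}, J. Math. Anal. Appl. 360 (2009), 537--547.

\bibitem{CDW3} T. Cazenave, F. Dickstein, F. B. Weissler, \emph{Spectral properties of stationary solutions of the nonlinear heat equation}, Publ. Mat. 55 (2011), 185--200.

\bibitem{CP} X.-Y. Chen, P. Pol\'a\v cik, \emph{Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball}, J. Reine Angew. Math. 472 (1996), 17--51.

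\bibitem{CFKM} P. Constantin, C. Foias, I. Kukavica, A. Majda, \emph{Dirichlet quotients and 2D periodic Navier--Stokes equations}, J. Math. Pures Appl. 76 (1997), 125--153.

\bibitem{DI} F. De Marchis, I. Ianni, \emph{Blow up of solutions of semilinear heat equations in non radial domains of $\R^2$}, arXiv:1403.0115.

\bibitem{DPS} F. Dickstein, F. Pacella, B. Sciunzi, \emph{Sign-changing stationary solutions and blowup for a nonlinear heat equation in dimension two}, arXiv preprint, April 2013.

\bibitem{FM} B. Fiedler, H. Matano, \emph{Blow-up shapes on fast unstable manifolds of one-dimensional reaction-diffusion equations}, J. Dynam. Differential Equations 19 (2007), 867--893.

\bibitem{FR} B. Fiedler, C. Rocha, \emph{Heteroclinic orbits of semilinear parabolic equations}, J. Differential Equations 125 (1996), 239--281.

\bibitem{GW} F. Gazzola, T. Weth, \emph{Finite time blow-up and global solutions for semilinear parabolic equations with initial data at high energy level}, Differential Integral Equations 18 (2005), 961--990.

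\bibitem{MPS} V. Marino, F. Pacella, B. Sciunzi, \emph{Blow up of solutions of semilinear heat equations in general domains}, arXiv:1306.1417.

\bibitem{Ne} Z. Nehari, \emph{Characteristic values associated with a class of nonlinear second-order differential equations}, Acta Math. 105 (1961), 141--175.

\bibitem{Q} P. Quittner, \emph{A priori bounds for global solutions of a semilinear parabolic problem}, Acta Math. Univ. Comenianae 68 (1999), 195--203.

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear parabolic problems. Blow-up, global existence and steady states}, 2nd ed., Birkh\"auser, 2019.

\bibitem{WW} J. Wei, T. Weth, \emph{Radial solutions and phase separation in a system of two coupled Schr\"odinger equations}, Arch. Ration. Mech. Anal. 190 (2008), 83--106.

\end{thebibliography}

\end{document}
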